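\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}\newcommand{\PP}{\mathbb{P}}\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\LL}{\mathbb{L}}
\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}\newcommand{\cT}{\mathcal{T}}
\newcommand{\Ind}{\mathbf{1}}\newcommand{\e}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1.}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Nonlinear dominated convergence and optimal integrability\\ for backward SDEs and reflected backward SDEs}
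\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how much integrability a scalar backward SDE requires of its data. The increments of the generator in $z$ are measured by the sum $g$ of a random sublinear function and a concave modulus $\kappa$. We prove that the corresponding $g$-expectation satisfies the dominated convergence theorem for every dominating variable with finite $g$-expectation. It follows that the backward SDE and its reflected version are wellposed as soon as the data have finite $g$-expectation. This condition is also necessary for the extremal generator. The result removes the uniform integrability hypothesis of Ren, Touzi \& Yang, and extends their theorems to larger classes of data and generators. When $g(z)=\kappa(|z|)$, we show that the weakest sufficient moment condition is given by the function $x\exp\big(\big(2T\int_1^x\kappa(u)^2u^{-3}du\big)^{1/2}\big)$. In particular, $\LL^1$ data suffice if and only if $\int_1^\infty\kappa(u)^2u^{-3}du<\infty$. This answers a question of Fan, Hu \& Tang.
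\end{abstract}

\section{Introduction}

When its generator $f$ vanishes, the backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
 Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dW_s,\qquad t\in[0,T],
\end{equation}
is the representation of $\xi$ as a stochastic integral, and it has a solution of class (D) exactly when $\xi$ is integrable. For Lipschitz generators, the theory initiated by Pardoux \& Peng \cite{PP90} gives wellposedness for data in $\LL^p$, $p>1$, but not in $\LL^1$. Our purpose is to identify the condition which replaces integrability in the nonlinear case.

One line of research keeps $\LL^1$ data and restricts the generator. After the work of Peng \cite{Peng97} on separable generators, Briand, Delyon, Hu, Pardoux \& Stoica \cite{BDHPS03} treated a growth of order $|z|^\alpha$, $\alpha<1$; see Rozkosz \& S{\l}omi\'nski \cite{RS12} and Klimsiak \cite{Kli12} for reflected equations. Fan, Hu \& Tang \cite{FHTa,FHTb} reached the order $|z|/(\log|z|)^\lambda$ and its iterated-logarithmic refinements, for $\lambda>1/2$. They ask in \cite[Remark 2.3]{FHTb} whether $\lambda\in(0,1/2]$ is possible.

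A second line keeps a Lipschitz constant $L$ in $z$ and strengthens the moment condition. Hu \& Tang \cite{HT18}, Buckdahn, Hu \& Tang \cite{BHT18} and Fan \& Hu \cite{FH19} arrived at the moment function $x\exp\big(L\sqrt{2T\log(1+x)}\big)$. Other growth regimes are collected in \cite{FHTc}.

The work closest to ours is that of Ren, Touzi \& Yang \cite{RTY22}. Let $\cE^L$ be the supremum of the expectations under all Girsanov measures with drift bounded by $L$, and let $f^0:=f(0,0)$. They solve Lipschitz BSDEs and reflected BSDEs under the uniform integrability condition
\begin{equation}\label{UI}
 \lim_{n\to\infty}\cE^L\Big[|\xi|\Ind_{\{|\xi|\ge n\}}+\int_0^T|f^0_s|\Ind_{\{|f^0_s|\ge n\}}ds\Big]=0 .
\end{equation}
They point out that, for nonlinear expectations, such a condition does not in general follow from finiteness.

In this paper, $L|z|$ is replaced by a function $g$ adapted to the generator: the sum of a random sublinear function and a concave modulus $\kappa(|z|)$. Our first main result is the dominated convergence theorem for the $g$-expectation $\cE$. It shows in particular that \eqref{UI} does follow from finiteness.

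Our second main result is the wellposedness of BSDEs and reflected BSDEs under the condition $\cE\big[|\xi|+\int_0^T|f^0_s|ds\big]<\infty$. This condition is necessary for the extremal generator associated with $g$. For $g=L|z|$, we thus reduce the hypothesis of \cite{RTY22} to an integrability condition, which cannot be weakened. For smaller $g$ we obtain new data, which need not even be integrable. Among scalar generators that are Lipschitz in $y$, the same statement contains the $\LL^1$-wellposedness theorems of \cite{BDHPS03,FHTa,FHTb}.

Our third main result is the optimal moment condition for every concave modulus $\kappa$. It yields an integral test for solvability with $\LL^1$ data, and a negative answer to the question of \cite{FHTb}.

The dominated convergence theorem rests on a reverse Minkowski inequality and a scaling inequality for $\cE$. The idea that a reverse Minkowski inequality forces order continuity comes from the theory of $p$-concave Banach lattices \cite{LT79}. The truncation scheme follows \cite{BDHPS03,RTY22}, and the use of test functions follows \cite{FHTa,FHTb,FHTc}. We do not treat the second-order equations of \cite{RTY22}. Nor do we treat generators which are only monotone in $y$, as allowed in \cite{BDHPS03,FHTb}.

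Section \ref{s2} fixes the notation, and Section \ref{s3} states the results. Dominated convergence is proved in Section \ref{s4}, wellposedness in Section \ref{s5}, and the optimal moment condition in Section \ref{s6}.

\section{Preliminaries}\label{s2}

\subsection{Probability space}

Fix $T>0$ and a $d$-dimensional Brownian motion $W$ on $(\Omega,\cF_T,\PP)$, with augmented natural filtration $(\cF_t)_{t\le T}$. The one-measure setting of \cite{RTY22} reduces to this one by writing $Z$ for their $\widehat\sigma^\intercal Z$. We denote by $\cT$ the set of $[0,T]$-valued stopping times and by $\|\cdot\|_p$ the norm of $\LL^p(\PP)$. We set
$$X^*:=\sup_{t\le T}|X_t|,\qquad [Z]_t:=\Big(\int_0^t|Z_s|^2ds\Big)^{1/2},\qquad [Z]:=[Z]_T.$$
Let $\cQ_L$ be the set of measures $\QQ^\lambda$ with density $\exp\big(\int_0^T\lambda_s\cdot dW_s-\frac12[\lambda]^2\big)$, where $\lambda$ is progressively measurable and $|\lambda|\le L$. These densities and their inverses are bounded in every $\LL^p$, $p<\infty$. The constant $C$ may change from line to line.

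\subsection{Gauges and nonlinear expectations}

\begin{definition}
A gauge is a progressively measurable random field $g_t(z)=h_t(z)+\kappa(|z|)$, $z\in\RR^d$, where $h_t$ is convex and positively homogeneous, $\kappa:\RR_+\to\RR_+$ is deterministic, concave and nondecreasing, and $|h_t(z)|+\kappa(|z|)\le L|z|$ for some constant $L>0$.
\end{definition}

The function $\ell(x):=\kappa(x)/x$ is continuous and nonincreasing on $(0,\infty)$, with values in $[0,L]$. Consequently
\begin{equation}\label{gauge}
 g_t(z)-g_t(z')\le g_t(z-z')\le L|z-z'|,\qquad a\,g_t(z)\le g_t(az)\quad\text{for }a\in[0,1].
\end{equation}

For bounded $\eta$, let $\cE_t[\eta]$ be the first component of the square integrable solution of \eqref{bsde} with final value $\eta$ and generator $g$. Then $\cE:=\cE_0$ is Peng's $g$-expectation \cite{Peng97}. By the comparison theorem \cite{EPQ97} and \eqref{gauge}, $\cE$ is monotone and subadditive, commutes with the addition of constants, and satisfies $\cE[a\eta]\le a\cE[\eta]$ for $a\ge1$. For arbitrary $\eta\ge0$, we set $\cE[\eta]:=\sup_n\cE[\eta\wedge n]$, which preserves these properties. We write $\cE^g$ when the gauge has to be specified.

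Let $\lambda^0_t$ be the average of $\nabla h_t$ under the standard Gaussian law, and let $\QQ^0:=\QQ^{\lambda^0}\in\cQ_L$. Since $\lambda_t^0\cdot z\le g_t(z)\le L|z|$, comparison and H\"older's inequality give
\begin{equation}\label{sandwich}
 \EE^{\QQ^0}[\eta]\le\cE[\eta]\le\cE^L[\eta]:=\sup_{\QQ\in\cQ_L}\EE^\QQ[\eta]\le C_{p,L,T}\|\eta\|_p,\qquad \eta\ge0,\ p>1.
\end{equation}
Thus $\cE$ is $\LL^2$-continuous on bounded variables. Exchanging two suprema, we see that it satisfies the monotone convergence theorem, and hence Fatou's lemma.

\subsection{Spaces and norms}

For a c\`adl\`ag adapted process $X$, we set $\|X\|_\cD:=\sup_{\tau\in\cT}\cE[|X_\tau|]$, and we write $X\in\cD$ if
$$\lim_{n\to\infty}\big\|(|X|-n)^+\big\|_\cD=0 .$$
The functional $\|\cdot\|_\cD$ is subadditive, but not homogeneous in general. The class $\cD$ is a vector space, closed under $\|\cdot\|_\cD$-limits and under domination in absolute value. It contains every $X$ with $X^*\in\LL^2$. For $g=0$ it is the class (D), and for $g=L|z|$ it is the class $\cD(\PP)$ of \cite{RTY22}.

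Stopping $X$ when $|X|$ first exceeds $x$ gives $\QQ^0[X^*>x]\le\|X\|_\cD/x$. As in \cite[Section 4.1]{RTY22}, it follows that $\EE^{\QQ^0}[(X^*)^{\beta'}]\le\|X\|_\cD^{\beta'}/(1-\beta')$ for $\beta'\in(0,1)$. H\"older's inequality, with $\beta<\beta'$, then yields
\begin{equation}\label{doob}
 \EE[(X^*)^\beta]\le C_\beta\|X\|_\cD^\beta,\qquad\text{and likewise}\qquad \EE[\eta^\beta]\le C_\beta\,\cE[\eta]^\beta,\qquad\beta\in(0,1).
\end{equation}

\section{Main results}\label{s3}

We fix a gauge $g$ throughout.

\subsection{Dominated convergence}

\begin{theorem}\label{dct}
Let $\xi\ge0$ satisfy $\cE[\xi]<\infty$. If $0\le\eta_k\le\xi$ and $\eta_k\to0$ in probability, then $\cE[\eta_k]\to0$. In particular, $\cE[\xi\Ind_{\{\xi\ge n\}}]\to0$.
\end{theorem}

\subsection{$\LL^1$-solution of backward SDE}

Let $\xi$ be $\cF_T$-measurable and let $f$ be a progressively measurable generator. A solution of \eqref{bsde} is a pair $(Y,Z)$ satisfying the equation, with $Y$ adapted, $Z$ progressively measurable, and $[Z]+\int_0^T|f_s(Y_s,Z_s)|ds<\infty$ a.s.

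\begin{assumption}\label{Af}
\begin{enumerate}[$(i)$]
\item $|f_t(y,z)-f_t(y',z)|\le L_y|y-y'|$ for some constant $L_y$.
\item $f$ is uniformly continuous in $z$, uniformly in $(t,\omega,y)$.
\item There are $c\ge0$, $\alpha\in(0,1)$ and a progressively measurable $\gamma\ge0$ with $\EE\int_0^T\gamma_tdt<\infty$, such that for all $y,z,z'$,
$$f_t(y,z)-f_t(y,z')\le g_t(z-z')+c\,\big(1+\gamma_t+|y|+|z|+|z'|\big)^\alpha .$$
\end{enumerate}
\end{assumption}

\begin{assumption}\label{Ad}
$\cE\big[|\xi|+\int_0^T|f^0_s|ds\big]<\infty$.
\end{assumption}

\begin{theorem}\label{tb}
Under Assumptions \ref{Af} and \ref{Ad}, the BSDE \eqref{bsde} has a unique solution with $Y\in\cD$. It satisfies $\cE\big[(Y^*+[Z])^\beta\big]<\infty$ for all $\beta\in(0,1)$.
\end{theorem}

The next result shows that Assumption \ref{Ad} is necessary for the generator $|f^0_t|+g_t(z)$ with final value $|\xi|$. This generator satisfies Assumption \ref{Af} with $c=0$. For $g=L|z|$, nonnegative solutions and deterministic $\varphi$, the result is contained in \cite{HT18}.

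\begin{theorem}\label{nec}
Let $\xi\ge0$ and $f_t(y,z)\ge\varphi_t+g_t(z)$, where $\varphi\ge0$ is progressively measurable. If \eqref{bsde} has a solution with $Y^-\in\cD$, for instance one which is bounded below, then $\cE\big[\xi+\int_0^T\varphi_sds\big]\le Y_0<\infty$.
\end{theorem}

\begin{remark}[Comparison with Ren, Touzi \& Yang \cite{RTY22}]
Their generators correspond to $g=L|z|$ and $c=0$. In this case \eqref{UI} is equivalent to Assumption \ref{Ad}, by Theorem \ref{dct}.

More generally, let $\kappa=0$. By convex duality \cite{EPQ97}, $\cE$ is the supremum of $\EE^{\QQ^\lambda}$ over the drifts satisfying $\lambda_t\cdot z\le h_t(z)$ for all $z$. This set of measures is stable under countable mixtures, since the drift of a mixture is a convex combination of the drifts. If $\EE^{\QQ_k}[\eta]\ge2^k$ for all $k$, then $\eta$ is not integrable under $\sum_{k\ge1}2^{-k}\QQ_k$. Hence Assumption \ref{Ad} says only that the data are integrable under each of these measures separately.

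For example, let $d=1$, $f(z)=z+\sin z$ and $g(z)=z$. Theorem \ref{tb} applies to $\xi=e^{W_T^2/(2T)}\Ind_{\{W_T<0\}}$. This variable is not $\PP$-integrable, so \eqref{UI} fails for every $L$.
\end{remark}

\subsection{$\LL^1$-solution of reflected backward SDE}

Let $S$ be a real c\`adl\`ag adapted process with $S_T\le\xi$. The reflected BSDE with data $(\xi,f,S)$ is
\begin{equation}\label{rbsde}
\begin{gathered}
 Y_t=\xi+\int_t^Tf_s(Y_s,Z_s)ds-\int_t^TZ_s\cdot dW_s+K_T-K_t,\\
 Y\ge S,\qquad\int_0^T(Y_{t-}-S_{t-})dK_t=0,
\end{gathered}
\end{equation}
where $K$ is c\`adl\`ag, adapted and nondecreasing, with $K_0=0$. We include \eqref{bsde} as the case $S\equiv-\infty$, $K=0$. In that case, $(S-S')^+:=0$ for any obstacle $S'$.

\begin{theorem}\label{tr}
Under Assumptions \ref{Af} and \ref{Ad}, the equation \eqref{rbsde} has a solution with $Y\in\cD$ if and only if $S^+\in\cD$. This solution is unique, and $\cE\big[(Y^*+[Z]+K_T)^\beta\big]<\infty$ for all $\beta\in(0,1)$.
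\end{theorem}

By Theorem \ref{dct}, the condition $S^+\in\cD$ holds whenever $\cE[(S^+)^*]<\infty$. The following stability estimate allows the obstacle to vary.

\begin{theorem}\label{ts}
Let $(\xi,f,S)$ and $(\xi',f',S')$ satisfy the conditions of Theorem \ref{tr}, with solutions $(Y,Z,K)$ and $(Y',Z',K')$.
\begin{enumerate}[$(i)$]
\item \textnormal{Stability:} If $f$ satisfies Assumption \ref{Af} with $c=0$, then
$$\|(Y-Y')^+\|_\cD\le e^{L_yT}\Big(\cE\Big[(\xi-\xi')^++\int_0^T(f_s-f'_s)^+(Y'_s,Z'_s)ds\Big]+\|(S-S')^+\|_\cD\Big).$$
\item \textnormal{Comparison:} If $\xi\le\xi'$, $f\le f'$ and $S\le S'$, then $Y\le Y'$.
\end{enumerate}
\end{theorem}

\subsection{The optimal moment condition}

In this subsection $g(z)=\kappa(|z|)$, and for $x\ge0$ we set
$$\Lambda(x):=\int_1^{x\vee1}\frac{\kappa(u)^2}{u^3}\,du,\qquad \Psi(x):=x\exp\big(\sqrt{2T\Lambda(x)}\big).$$

\begin{theorem}\label{tm}
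\begin{enumerate}[$(i)$]
\item There is a constant $C_{L,T}$ such that $\cE[\eta]\le C_{L,T}\big(1+\EE[\Psi(\eta)]\big)$ for all $\eta\ge0$.
\item Let $\Phi(x)=x\phi(x)$, with $\phi:\RR_+\to(0,\infty)$ nondecreasing and $\liminf_{x\to\infty}\Phi(x)/\Psi(x)=0$. Then there is $\xi\ge0$ with $\EE[\Phi(\xi)]<\infty$ and $\cE[\xi]=\infty$. For this $\xi$ and any generator $f\ge\kappa(|z|)$, the BSDE \eqref{bsde} has no solution which is bounded below or of class \textnormal{(D)}.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{dini}
The BSDE with generator $\kappa(|z|)$ has a solution of class \textnormal{(D)} for every $\xi\in\LL^1$ if and only if
$$\int_1^\infty\frac{\kappa(u)^2}{u^3}\,du<\infty .$$
In this case $\cD$ is the class \textnormal{(D)}, and Theorems \ref{tb} and \ref{tr} apply whenever $|\xi|+\int_0^T|f^0_s|ds\in\LL^1$.
\end{corollary}

\begin{remark}[Comparison with Fan, Hu \& Tang \cite{FHTb,FHTc}]
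Let $\log_i$ be the $i$-th iterated logarithm, let $a,\lambda>0$ and $n\ge1$, and take
$$\kappa(x)=\frac{a\,x}{\sqrt{\log_1x\cdots\log_{n-1}x}\;(\log_nx)^\lambda}\qquad\text{for }x\ge x_0 .$$
For $x_0$ large, the linear extension to $[0,x_0]$ is concave and increasing. The integral test holds if and only if $\lambda>1/2$. So the range $\lambda\in(0,1/2]$, left open in \cite{FHTb}, does not allow general $\LL^1$ data. Up to bounded factors, the optimal moment function for large $x$ is
$$x\exp\Big(a\sqrt{\tfrac{2T}{1-2\lambda}}\,(\log_nx)^{\frac12-\lambda}\Big)\quad\text{if }\lambda<\tfrac12,\qquad x\exp\Big(a\sqrt{2T\log_{n+1}x}\Big)\quad\text{if }\lambda=\tfrac12 .$$
For $\kappa(x)=Lx$, part $(i)$ recovers the critical condition of \cite{FH19}. It is observed in \cite{FHTc} that this function cannot be divided by an iterated logarithm; part $(ii)$ covers every $\Phi$ as above.
\end{remark}

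\section{Dominated convergence for the nonlinear expectation}\label{s4}

\subsection{Auxiliary inequalities}

Let $\sigma\le\tau$ be in $\cT$. We call a c\`adl\`ag adapted process $X$ a \emph{subsolution} on $[\sigma,\tau]$ if, on this interval,
$$dX_t=-g_t(V_t)dt+V_t\cdot dW_t+dA_t,$$
with $[V]<\infty$ and $A$ nondecreasing. We call it a \emph{supersolution} if $A$ is nonincreasing.

\begin{lemma}\label{sub}
If $X$ is a subsolution on $[\sigma,\tau]$ which is either bounded, or nonnegative and in $\cD$, then $\cE[X_\sigma]\le\cE[X_\tau]$. The reverse inequality holds for bounded supersolutions.
\end{lemma}

\begin{proof}
Let $X$ be bounded and $U_t:=\cE_t[X_\tau]$. Linearizing $g$ shows that $X-U$ is a bounded local submartingale on $[\sigma,\tau]$ under some $\QQ\in\cQ_L$. It vanishes at $\tau$. Hence $X_\sigma\le U_\sigma$, and $\cE[X_\sigma]\le\cE[U_\sigma]=\cE[X_\tau]$. Supersolutions are treated symmetrically.

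Now let $0\le X\in\cD$ and $\tau_n:=\tau\wedge\inf\{t\ge\sigma:X_t\ge n\}$. Then $X\wedge n$ is a bounded subsolution on $[\sigma,\tau_n]$, because truncation only replaces the last jump by a smaller nonnegative one. Also $X_{\tau_n}\wedge n\le X_\tau+2(X_{\tau_n}-n/2)^+$. Therefore
$$\cE[X_\sigma\wedge n]\le\cE[X_\tau]+2\|(X-n/2)^+\|_\cD,$$
and we let $n\to\infty$.
\end{proof}

The next lemma is the reverse Minkowski inequality. The convexity of the quadratic mean compensates for the fact that each $\eta_i$ is evaluated under a different drift.

\begin{lemma}\label{mink}
For bounded $\eta_1,\dots,\eta_N\ge0$,
$$\Big(\frac1N\sum_i\cE[\eta_i]^2\Big)^{1/2}\le e^{L^2T/2}\,\cE\Big[\Big(\frac1N\sum_i\eta_i^2\Big)^{1/2}\Big].$$
\end{lemma}

\begin{proof}
By continuity, we may assume that the $\eta_i$ are bounded away from zero. Let $(Y^i,Z^i)$ solve the BSDE with data $(\eta_i,g)$, and set
$$M:=\Big(\frac1N\sum_i(Y^i)^2\Big)^{1/2},\quad u_i:=\frac{Y^i}{M},\quad V:=\frac1N\sum_iu_iZ^i,\quad J:=\Big(\frac1N\sum_i|Z^i-u_iV|^2\Big)^{1/2}.$$
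Since $\frac1N\sum_iu_i^2=1$, we have $J^2=\frac1N\sum_i|Z^i|^2-|V|^2$ and $\bar u:=\frac1N\sum_iu_i\le1$. By It\^o's formula,
$$dM=\Big(\frac{J^2}{2M}-\frac1N\sum_iu_ig(Z^i)\Big)dt+V\cdot dW .$$
The Lipschitz property, the homogeneity of $h$, and Jensen's inequality with weights $u_i/(N\bar u)$ give
$$\frac1N\sum_iu_ig(Z^i)\le LJ+\frac1N\sum_iu_ig(u_iV)\le LJ+h(V)+\bar u\,\kappa\big(|V|/\bar u\big)\le LJ+g(V).$$
As $LJ\le\frac{J^2}{2M}+\frac{L^2}2M$, the drift of $M$ is at least $-g(V)-\frac{L^2}2M$. By \eqref{gauge}, $e^{-L^2(T-t)/2}M_t$ is a bounded subsolution, and Lemma \ref{sub} applies.
\end{proof}

The following scaling inequality is obvious when $\kappa$ is linear. Otherwise, concavity only gives the lower bound $\cE[\e\eta]\ge\e\cE[\eta]$.

\begin{lemma}\label{scale}
For $\eta\ge0$ and $\e\in(0,1]$, we have $\cE[\e\eta]\le e^{4L^2T+1/2}\sqrt\e\;\cE[\eta]$.
\end{lemma}

\begin{proof}
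By monotone convergence and continuity, we may assume that $\eta$ is bounded and bounded away from zero.

\step1 Let $b:=4L$, and define the continuous nonnegative function
$$a(u):=2\int_b^\infty\big(\ell(\e bu)-\ell(su)\big)\frac{ds}{s^2},\qquad u>0 .$$
We claim that
\begin{equation}\label{kpp}
 \frac{\kappa(\e x)}\e\le\kappa(x)+4L^2u+\frac{a(u)}{2u}x^2\qquad\text{for all }x\ge0,\ u>0.
\end{equation}
If $x\le bu$, the left-hand side is at most $Lx\le4L^2u$. If $x>bu$, we restrict the integral to $s\ge x/u$, where $\ell(\e bu)-\ell(su)\ge\ell(\e x)-\ell(x)$. This gives $\frac{a(u)}{2u}x^2\ge x\big(\ell(\e x)-\ell(x)\big)=\kappa(\e x)/\e-\kappa(x)$, which proves \eqref{kpp}.

By Frullani's formula, $\int_0^\infty(\ell(ru)-\ell(su))\frac{du}u\le L\log\frac sr$ for $0<r\le s$. Therefore
$$\int_0^\infty a(u)\frac{du}u\le2L\int_b^\infty\log\Big(\frac s{\e b}\Big)\frac{ds}{s^2}=\frac12\Big(1+\log\frac1\e\Big).$$

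\step2 Define $p(u):=\e\exp\big(\int_u^\infty a(v)\frac{dv}v\big)$ and $F(u):=\int_0^up(v)dv$. By Step 1,
$$\e\le p\le\sqrt{e\e},\qquad up(u)\le F(u)\le\sqrt{e\e}\,u,\qquad F''(u)=-\frac{a(u)p(u)}u .$$
Let $(U,V)$ solve the BSDE with data $(\eta,g)$. Set $X_t:=e^{4L^2(T-t)}F(U_t)$ and $k_t:=e^{4L^2(T-t)}p(U_t)\ge\e$. By It\^o's formula, $dX=-H\,dt+kV\cdot dW$, where
$$H\ge k\Big(4L^2U+g(V)+\frac{a(U)}{2U}|V|^2\Big)\ge h(kV)+\frac k\e\,\kappa(\e|V|)\ge g(kV).$$
Here we used \eqref{kpp}, and then the concavity of $\kappa$ with $k/\e\ge1$. Thus $X$ is a bounded supersolution with $X_T\ge\e\eta$. By Lemma \ref{sub}, $\cE[\e\eta]\le X_0\le e^{4L^2T}\sqrt{e\e}\,U_0$.
\end{proof}

\begin{corollary}\label{equiv}
Let $g,g'$ be gauges such that $\cE^{g'}[\eta]\le C(1+\cE^g[\eta])$ for all $\eta\ge0$. Then there is $C'$ such that $\cE^{g'}[\eta]\le C'\cE^g[\eta]^{1/2}$ whenever $\cE^g[\eta]\le1$. In particular, the class $\cD$ of $g$ is contained in that of $g'$.
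\end{corollary}

\begin{proof}
Let $\e:=\cE^g[\eta]$. If $\e=0$, then $\eta=0$ by \eqref{sandwich}. Otherwise $\cE^g[\eta/\e]\le1$, so that $\cE^{g'}[\eta/\e]\le2C$. Apply Lemma \ref{scale} to $g'$ and $\eta/\e$.
\end{proof}

\subsection{Proof of Theorem \ref{dct}}

By \eqref{sandwich}, $\xi<\infty$ a.s. Suppose that the decreasing limit $2\delta:=\lim_n\cE[\xi\Ind_{\{\xi\ge n\}}]$ is positive. By monotone convergence, there are $n_1<n_2<\cdots$ such that the bounded variables $\xi_i:=\xi\Ind_{\{n_i\le\xi<n_{i+1}\}}$ satisfy $\cE[\xi_i]\ge\delta$. They have disjoint supports, so $\sum_i\xi_i^2\le\xi^2$. Lemmas \ref{mink} and \ref{scale} give, for every $N$,
$$\delta\le e^{L^2T/2}\,\cE\big[\xi/\sqrt N\big]\le CN^{-1/4}\,\cE[\xi].$$
This is impossible, so $\delta=0$. Finally, by \eqref{sandwich},
$$\cE[\eta_k]\le C\|\eta_k\wedge n\|_2+\cE[\xi\Ind_{\{\xi\ge n\}}].$$
We let $k\to\infty$, and then $n\to\infty$. \qed

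\section{Wellposedness of reflected BSDEs}\label{s5}

The case $S\equiv-\infty$ is allowed throughout, so Theorem \ref{tb} is a special case of Theorem \ref{tr}.

\subsection{A priori estimates}

We begin with a standard estimate of the martingale part; compare \cite{BDHPS03,RTY22}.

\begin{lemma}\label{mom}
Let $\beta\in(0,1)$.
\begin{enumerate}[$(i)$]
\item Let $dX=dB+V\cdot dW$, where $B$ is c\`adl\`ag and adapted with total variation process $|B|$. If $x:=\EE[(X^*)^\beta]<\infty$, then for all $\tau\in\cT$,
$$\EE\big[[V]_\tau^\beta\big]\le C_\beta\Big(x+\sqrt{x\,\EE[|B|_\tau^\beta]}\Big).$$
\item If $(Y,Z,K)$ solves \eqref{rbsde} and $|f_t(Y_t,Z_t)|\le\varphi_t+M(|Y_t|+|Z_t|)$, then
$$\EE\Big[\Big(Y^*+[Z]+K_T+\int_0^T|f_s(Y_s,Z_s)|ds\Big)^\beta\Big]\le C_{\beta,M,L,T}\Big(\|Y\|_\cD+\cE\Big[\int_0^T\varphi_sds\Big]\Big)^\beta .$$
\end{enumerate}
\end{lemma}

\begin{proof}
By localization, we may work with stopping times $\tau$ for which $[V]_\tau$, respectively $[Z]_\tau$, is bounded.

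$(i)$ It\^o's formula gives $[V]_\tau^2\le(X^*)^2+2X^*|B|_\tau+2|\int_0^\tau XV\cdot dW|$. We raise this to the power $\beta/2$, and apply the Burkholder--Davis--Gundy and Cauchy--Schwarz inequalities:
$$\EE\big[[V]_\tau^\beta\big]\le x+C\sqrt{x\,\EE[|B|_\tau^\beta]}+C\sqrt{x\,\EE\big[[V]_\tau^\beta\big]} .$$
The last term is absorbed by Young's inequality.

$(ii)$ By the equation,
$$|B|_\tau\le K_\tau+\int_0^\tau|f_s(Y_s,Z_s)|ds\le2Y^*+2\int_0^\tau|f_s(Y_s,Z_s)|ds+\Big|\int_0^\tau Z\cdot dW\Big| .$$
The $\beta$-th moment of the right-hand side is at most $C\big(\bar x+\EE[[Z]_\tau^\beta]\big)$, where $\bar x:=\EE[(Y^*+\int_0^T\varphi_sds)^\beta]$. We insert this in $(i)$ and absorb once more, which gives $\EE[[Z]_\tau^\beta]\le C\bar x$. We conclude by \eqref{doob}.
\end{proof}

The next proposition requires no regularity of the generators. The stopping time in its proof is the one used in \cite{RTY22} for unbounded obstacles.

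\begin{proposition}\label{key}
Let $(Y,Z,K)$ and $(Y',Z',K')$ solve \eqref{rbsde} with data $(\xi,f,S)$ and $(\xi',f',S')$. Set $D:=Y-Y'$. Assume that $D^+\in\cD$ and that, for some progressively measurable $r\ge0$,
$$f_t(Y_t,Z_t)-f'_t(Y'_t,Z'_t)\le L_yD_t+g_t(Z_t-Z'_t)+r_t\qquad\text{on }\{D_t>0\}.$$
Then
$$\|D^+\|_\cD\le e^{L_yT}\Big(\cE\Big[(\xi-\xi')^++\int_0^Tr_sds\Big]+\|(S-S')^+\|_\cD\Big).$$
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite. Set $a_t:=e^{-L_y(T-t)}\le1$ and $X_t:=a_tD_t^++\int_0^tr_sds$. By Theorem \ref{dct}, $X\in\cD$.

Fix $\sigma\in\cT$ and $\e>0$, and let $\tau:=T\wedge\inf\{t\ge\sigma:Y_t\le S_t+\e\}$. On $(\sigma,\tau]$ we have $Y_--S_-\ge\e$, and hence $dK=0$. Since $K'$ is nondecreasing, the Meyer--Tanaka formula shows that on $[\sigma,\tau]$,
$$dX=-a\Ind_{\{D>0\}}g(Z-Z')dt+a\Ind_{\{D>0\}}(Z-Z')\cdot dW+dA,$$
with $A$ nondecreasing. By \eqref{gauge}, $X$ is a subsolution there. Lemma \ref{sub} gives
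$$\cE[D_\sigma^+]\le e^{L_yT}\cE[X_\sigma]\le e^{L_yT}\cE[X_\tau].$$
On $\{\tau<T\}$, right-continuity gives $D_\tau\le S_\tau+\e-S'_\tau$. Thus
$$X_\tau\le(\xi-\xi')^++\int_0^Tr_sds+(S_\tau-S'_\tau)^++\e .$$
We conclude by subadditivity, since $\sigma$ and $\e$ are arbitrary.
\end{proof}

We now deal with the last term in Assumption \ref{Af} $(iii)$. As in \cite{BDHPS03}, we use the fact that it has a moment of order larger than one. Fix $q>1$ with $\beta_0:=\alpha q^2<1$.

\begin{proposition}\label{pert}
Let $f$ satisfy Assumption \ref{Af}. Let $(Y,Z,K)$ and $(Y',Z',K')$ be solutions with $Y,Y'\in\cD$, for data $(\xi,\tilde f,S)$ and $(\xi',\tilde f',S')$. Assume that $\tilde f\le f+\chi$ and $\tilde f'\ge f-\chi$ for some progressively measurable $\chi\ge0$. Set
$$\Gamma:=\EE\big[((Y')^*+[Z]+[Z'])^{\beta_0}\big],\qquad\rho:=\cE\Big[(\xi-\xi')^++\int_0^T\chi_sds\Big]+\|(S-S')^+\|_\cD .$$
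If $\rho\le1$, then for all $\e,R>0$,
$$\|(Y-Y')^+\|_\cD\le e^{L_yT}\Big(\e T+C_\e(1+\Gamma)R^{1-q}+C_{\e,R}\sqrt\rho\Big).$$
Apart from their indices, the constants depend only on $f$, $g$, $q$ and $T$.
\end{proposition}

\begin{proof}
By uniform continuity and \eqref{gauge}, there is $M_\e$ such that
$$f_t(y,z)-f_t(y,z')\le\e+g_t(z-z')+M_\e|z-z'| .$$
Set $\Theta:=c(1+\gamma+|Y'|+|Z|+|Z'|)^\alpha$ and $g'_t(z):=g_t(z)+(M_\e|z|)\wedge R$. We combine the last display with Assumption \ref{Af} $(iii)$, distinguishing the cases $\Theta\le R$ and $\Theta>R$:
$$f(Y',Z)-f(Y',Z')\le\e+g'(Z-Z')+R^{1-q}\Theta^q .$$
The field $g'$ is a gauge, whose constant $L+M_\e$ does not depend on $R$. Moreover $\cE\le\cE^{g'}\le\cE+RT$, so Corollary \ref{equiv} applies. We may therefore use Proposition \ref{key} with the gauge $g'$ and $r:=\e+2\chi+R^{1-q}\Theta^q$.

By Corollary \ref{equiv}, the terms in $\xi-\xi'$, $\chi$ and $S-S'$ contribute at most $C_{\e,R}\sqrt\rho$. By \eqref{sandwich} for $g'$, and Jensen's inequality in time,
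$$\cE^{g'}\Big[R^{1-q}\int_0^T\Theta_s^qds\Big]\le C_\e R^{1-q}\,\EE\Big[\Big(\int_0^T(1+\gamma_s+|Y'_s|+|Z_s|+|Z'_s|)ds\Big)^{\beta_0}\Big]^{1/q}.$$
The right-hand side is at most $C_\e(1+\Gamma)R^{1-q}$.
\end{proof}

\subsection{Stability, comparison and uniqueness}

Assumption \ref{Af} $(i)$--$(ii)$ implies
\begin{equation}\label{lin}
 |f_t(y,z)|\le1+|f^0_t|+M(|y|+|z|)
\end{equation}
for some constant $M$. By Lemma \ref{mom} $(ii)$, any solution with $Y\in\cD$ satisfies $\EE[(Y^*+[Z]+K_T)^\beta]<\infty$ for all $\beta<1$. By \eqref{sandwich}, the same holds with $\cE$ in place of $\EE$. This proves the moment bounds in Theorems \ref{tb} and \ref{tr}.

\begin{proof}[Proof of Theorem \ref{ts}]
Part $(i)$ is Proposition \ref{key} with $r:=(f-f')^+(Y',Z')$. For $(ii)$, apply Proposition \ref{pert} with $\chi=0$. Here $\rho=0$ and $\Gamma<\infty$. Letting $R\to\infty$ and then $\e\to0$ gives $\|(Y-Y')^+\|_\cD=0$. Hence $Y\le Y'$, by \eqref{doob}.
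\end{proof}

Comparison gives the uniqueness of $Y$. The martingale part of $Y$ then determines $Z$, and the equation determines $K$.

\subsection{Existence}

\begin{proof}[End of the proof of Theorem \ref{tr}]
The condition $S^+\in\cD$ is necessary, because $S^+\le|Y|$. We now assume that it holds.

We use the classical existence theorem, from \cite{LX05} for a c\`adl\`ag obstacle and from \cite{PP90} without obstacle: if the generator is Lipschitz in $(y,z)$, and if $\xi$, $[f^0]$ and $(S^+)^*$ are in $\LL^2$, then \eqref{rbsde} has a solution with $Y^*$, $[Z]$ and $K_T$ in $\LL^2$.

\step1 \emph{Approximation.} Let $\varrho$ be a smooth probability density supported in the unit ball of $\RR^d$, and let $\pi_n(x):=(x\wedge n)\vee(-n)$. Define
$$\xi^n:=\pi_n(\xi),\qquad S^n:=S\wedge n,\qquad f^n_t(y,z):=\int f_t\big(y,z-\tfrac wn\big)\varrho(w)dw-f^0_t+\pi_n(f^0_t).$$
Then $S^n_T\le\xi^n$, the generator $f^n$ is Lipschitz in $(y,z)$, and $f^n(0,0)$ is bounded. Let $(Y^n,Z^n,K^n)$ be the corresponding square integrable solution. In particular, $Y^n\in\cD$.

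Let $\e_n\downarrow0$ be the modulus of continuity of $f$ in $z$ at distance $1/n$. Then $|f^n-f|\le\chi^n:=\e_n+(|f^0|-n)^+$. Theorem \ref{dct} and the condition $S^+\in\cD$ give
\begin{equation}\label{rho}
 \rho_n:=\cE\Big[(|\xi|-n)^++\int_0^T\chi^n_sds\Big]+\|(S^+-n)^+\|_\cD\longrightarrow0 .
\end{equation}

\step2 \emph{Uniform bounds.} Let $r^n:=\chi^1+|f^0|+c(1+\gamma+|Z^n|)^\alpha$. By Assumption \ref{Af},
$$\pm f^n(Y^n,Z^n)\le L_y|Y^n|+g(\pm Z^n)+r^n .$$
The zero triple solves \eqref{rbsde} with data $(0,0,0)$, and also with data $(0,0,-\infty)$. Using Proposition \ref{key}, we compare $Y^n$ with the first solution to bound $(Y^n)^+$, and the second solution with $Y^n$ to bound $(Y^n)^-$. Together with \eqref{sandwich}, \eqref{lin} and Lemma \ref{mom} $(ii)$, this gives
$$\|Y^n\|_\cD\le C\Big(1+\cE\Big[\int_0^Tr^n_sds\Big]\Big)\le C\Big(1+\EE\big[[Z^n]^{\alpha q}\big]^{1/q}\Big)\le C\big(1+\|Y^n\|_\cD^\alpha\big),$$
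with $C$ independent of $n$. Since $\|Y^n\|_\cD<\infty$ and $\alpha<1$, the sequence $\|Y^n\|_\cD$ is bounded. By Lemma \ref{mom} $(ii)$,
\begin{equation}\label{unif}
 \sup_n\EE\Big[\Big((Y^n)^*+[Z^n]+K^n_T+\int_0^T|f^n_s(Y^n_s,Z^n_s)|ds\Big)^{\beta_0}\Big]<\infty .
\end{equation}

\step3 \emph{Convergence.} For $m\ge n$, we apply Proposition \ref{pert} to $(Y^n,Y^m)$ and to $(Y^m,Y^n)$, with $\chi=\chi^n$. In both cases $\rho\le\rho_n$, and $\Gamma$ is bounded by \eqref{unif}. Letting successively $n\to\infty$, $R\to\infty$ and $\e\to0$, we deduce from \eqref{rho} that
$$\sup_{m\ge n}\|Y^m-Y^n\|_\cD\longrightarrow0 .$$
By \eqref{doob}, $Y^n$ converges uniformly in probability to a c\`adl\`ag adapted process $Y$. Fatou's lemma gives $\|Y^n-Y\|_\cD\to0$, so $Y\in\cD$.

Lemma \ref{mom} $(i)$ for $Y^m-Y^n$, together with \eqref{unif}, shows that $\EE[[Z^m-Z^n]^{\beta_0}]\to0$. Hence $[Z^n-Z]\to0$ in probability for some progressively measurable $Z$. For every $\e>0$,
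$$|f^n(Y^n,Z^n)-f(Y,Z)|\le\chi^n+L_y|Y^n-Y|+\e+C_\e|Z^n-Z| .$$
Thus both integrals in the equation converge uniformly in probability. So does $K^n$, to a c\`adl\`ag adapted nondecreasing process $K$. The triple $(Y,Z,K)$ satisfies the first line of \eqref{rbsde}.

\step4 \emph{Skorokhod condition.} Let $S$ be real-valued. Along a subsequence, $Y^n\to Y$ and $K^n\to K$ uniformly, almost surely. On each such path $S$ is bounded, so $S^n=S$ for large $n$. Therefore $Y\ge S$, and
$$\int_0^T(Y_{t-}-S_{t-})dK^n_t=\int_0^T(Y_{t-}-Y^n_{t-})dK^n_t\longrightarrow0 .$$
The function $Y_--S_-$ is left-continuous with right limits, so it is a uniform limit of step functions. Hence the left-hand side converges to $\int_0^T(Y_{t-}-S_{t-})dK_t$, which therefore vanishes.
\end{proof}

\subsection{Necessity of the integrability condition}

\begin{proof}[Proof of Theorem \ref{nec}]
The process $\widehat Y:=Y+\int_0^\cdot\varphi_sds$ solves a BSDE with final value $\zeta:=\xi+\int_0^T\varphi_sds$ and driver $f_t(Y_t,Z_t)-\varphi_t\ge g_t(Z_t)$. Let $U_t:=\cE_t[\zeta\wedge n]$. Since $(U-\widehat Y)^+\le n+Y^-$, this process is in $\cD$. By \eqref{gauge}, Proposition \ref{key} applies with $r=0$, and gives $U\le\widehat Y$. Thus $\cE[\zeta\wedge n]\le Y_0$ for all $n$.
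\end{proof}

\section{Optimal moment condition: sufficiency and necessity}\label{s6}

In this section $g(z)=\kappa(|z|)$, and $\Lambda(x)=\int_1^x\ell(u)^2\frac{du}u$ for $x\ge1$.

\subsection{A test function}

\begin{proof}[Proof of Theorem \ref{tm} $(i)$]
Set $m:=\sqrt{1+\Lambda}$ and $c_1:=L+L^2/2+L^3\sqrt{T/2}$. For $t\in(0,T]$ and $x\ge0$, define
$$\theta(t,x):=\frac{m(x)}{\sqrt{2t}},\qquad w(t,x):=\sqrt{2t}\Big(m(x)+\frac{L^2}2\Big)+c_1t,\qquad\psi(t,x):=\int_0^xe^{w(t,u)}du .$$
For $x>1$ we have $xw_x=\ell^2/(2\theta)$ and $x\theta_x\le L^2/(2\sqrt{2t})$. Both derivatives vanish for $x<1$. Since $1/\theta\le\sqrt{2T}$,
$$\partial_x\big(x(L+\theta)e^w\big)=e^w\big((L+\theta)(1+xw_x)+x\theta_x\big)\le e^w\Big(\theta+c_1+\frac{L^2}{2\sqrt{2t}}\Big)=e^ww_t .$$
Integrating in $x$ gives $\psi_t\ge x(L+\theta)e^w$.

By considering $r\le x$ and $r>x$ separately, we see that $\kappa(r)\le Lx+\ell(x)r$. Therefore, for $x>1$ and $r\ge0$,
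$$\psi_x\,\kappa(r)-\frac12\psi_{xx}\,r^2\le e^w\Big(Lx+\ell(x)r-\frac{\ell(x)^2r^2}{4x\theta}\Big)\le x(L+\theta)e^w\le\psi_t .$$

Let $\eta\ge0$ be bounded, and set $U_t:=2+\cE_t[\eta]$. By It\^o's formula, $\psi(t,U_t)$ is a bounded $\PP$-submartingale on $(0,T]$. It tends to $U_0$ as $t\downarrow0$. Hence $\cE[\eta]\le\EE[\psi(T,2+\eta)]$.

Finally, $\psi(T,x)\le xe^{w(T,x)}\le C\Psi(x)$. Also $\Psi(2+x)\le C(1+\Psi(x))$, because $\Lambda(2+x)\le\Lambda(x)+L^2\log3$. This proves the claim for bounded $\eta$, and the general case follows by truncation.
\end{proof}

\subsection{Extremal final values}

The next lemma provides final values which attain the gain $\Psi(x)/x$. We obtain them by running the equation forward, with $Z$ chosen so that $\kappa(|Z|)$ is proportional to $Y$.

\begin{lemma}\label{ext}
Assume that $\Lambda(\infty)=\infty$. For all large $x$, there is a random variable $\eta_x$ such that
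$$0\le\eta_x\le x,\qquad\cE[\eta_x]=1,\qquad\EE[\eta_x]\le C_L\,\frac{x}{\Psi(x)} .$$
\end{lemma}

\begin{proof}
\textbf{Step 1.} Let $b:=\sqrt{2\Lambda(x)/T}$, so that $x/\Psi(x)=e^{-bT}$. Take $x\ge2$ so large that $b\ge1\vee2L$.

The function $\kappa$ is unbounded, hence strictly increasing. So $s(y):=\kappa^{-1}(by)$ is convex and locally Lipschitz on $\RR_+$, with $s(0)=0$ and $s(y)\ge2y$. Let $Y$ be the strong solution of
$$dY_t=-bY_tdt+s(Y_t)dW^1_t,\qquad Y_0=1,$$
stopped at its hitting time $\tau$ of $x$. It stays in $(0,x]$. Set $\eta_x:=Y_T$.

Since $\kappa(s(y))=by$, the process $Y$ is the bounded solution of the BSDE with data $(\eta_x,g)$. Hence $\cE[\eta_x]=1$. Moreover $e^{b(t\wedge\tau)}Y_t$ is a martingale, so
\begin{equation}\label{split}
 \EE[\eta_x]\le e^{-bT}+x\,\PP[\tau\le T].
\end{equation}

\step2 Define
$$p(y):=\exp\Big(\int_1^{y\vee1}\frac{2br}{s(r)^2}dr\Big),\qquad v(y):=\int_0^yp(r)dr .$$
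Then $v'$ is locally Lipschitz, and $\frac12s(y)^2v''(y)-byv'(y)\le0$ for $y\ne1$. Thus $v(Y)$ is a nonnegative supermartingale with $v(Y_0)=1$. Since $p$ is nondecreasing,
\begin{equation}\label{hit}
 x\,\PP[\tau\le T]\le\frac x{v(x)}\le\frac2{p(x/2)} .
\end{equation}

It remains to bound $p(x/2)$ from below. Substitute $u=s(r)$. Then $br=u\ell(u)$ and $\frac{dr}r=\frac{du}u+\frac{d\ell(u)}{\ell(u)}$, so
$$\log p(x/2)=\frac2b\int_1^{x/2}\ell(s(r))^2\frac{dr}r\ge\frac2b\Big(\Lambda\big(s(x/2)\big)-\Lambda\big(s(1)\big)-\frac{L^2}2\Big).$$
We have $s(x/2)\ge x$. On $[1,s(1)]$ we have $\kappa(u)\le(Lu)\wedge b$, which gives $\Lambda(s(1))\le L^2\log b+\frac12$. Since $2\Lambda(x)/b=bT$ and $b\ge1$, we obtain
$$\log p(x/2)\ge bT-1-3L^2 .$$
The claim follows from \eqref{split} and \eqref{hit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tm} $(ii)$]
Since $\phi\ge\phi(0)>0$, the hypothesis forces $\Lambda(\infty)=\infty$. Choose $x_k\to\infty$ with $\sum_k\Phi(x_k)/\Psi(x_k)<\infty$. By Lemma \ref{ext},
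$$\sum_k\EE[\Phi(\eta_{x_k})]\le\sum_k\phi(x_k)\EE[\eta_{x_k}]\le C\sum_k\frac{\Phi(x_k)}{\Psi(x_k)}<\infty .$$
Hence $\eta_{x_k}\to0$ a.s., and $\xi:=\max_k\eta_{x_k}$ satisfies $\EE[\Phi(\xi)]<\infty$. If $\cE[\xi]$ were finite, Theorem \ref{dct} would give $\cE[\eta_{x_k}]\to0$. But $\cE[\eta_{x_k}]=1$ for all $k$, so $\cE[\xi]=\infty$.

By Theorem \ref{nec}, no solution is bounded below. A solution of class (D) would be a supermartingale, because $f\ge0$. It would then be nonnegative, which is excluded.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}]
If $\Lambda(\infty)=\infty$, apply Theorem \ref{tm} $(ii)$ with $\Phi(x)=x$. If $\Lambda(\infty)<\infty$, then $\EE[\eta]\le\cE[\eta]\le C(1+\EE[\eta])$, by \eqref{sandwich} and Theorem \ref{tm} $(i)$. So Assumption \ref{Ad} is ordinary integrability. By Corollary \ref{equiv}, applied to the gauges $0$ and $g$, the class $\cD$ is the class (D). Theorem \ref{tb} completes the proof.
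\end{proof}

\end{document}
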